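\documentclass[prb,twocolumn,amsmath,amssymb,aps]{revtex4}

\begin{document}

\title{Breakdown of dimensional reduction in the 3-dimensional long-range
random field Ising model from an exact inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $3$-dimensional random-field Ising model with interactions decaying as
$r^{-(3+\sigma)}$ and field correlations decaying as $r^{-(1+\sigma)}$ has a
formal supersymmetry that would reduce its critical behavior to that of the
pure long-range Ising chain. Approximate renormalization-group calculations
indicate that this dimensional reduction fails when $\sigma$ is large enough.
We address the question without making any approximation on the disordered
system. We prove an inequality that bounds the sample-to-sample fluctuations
of the block magnetization in terms of the equation of state. On a critical
isotherm with a large exponent $\delta$, it limits the range of the
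disconnected correlations to a constant times $\ell_j/\sqrt{\ln\delta}$, where
$\ell_j$ is the length on which the random field balances the applied field
$j$. Dimensional reduction, together with the known expansion for the chain in
$1-\sigma$, requires $\delta=(1+\sigma)/(1-\sigma)$ and a range
$\ell_j/(2\pi)$. It therefore fails throughout an interval
$\sigma_0<\sigma<1$, by a factor that diverges as $\sigma\to1$. The value of
$\sigma_0$ is not computed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Even a weak random magnetic field changes the critical behavior of a
ferromagnet.\cite{imry75} For the random-field Ising model (RFIM),
perturbation theory\cite{aharony76} and the supersymmetric construction of
Parisi and Sourlas\cite{parisi79} describe this change by \textit{dimensional
reduction}: the disordered system in dimension $d$ should have the critical
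properties of the pure one in dimension $d-2$. For short-range interactions
this is false in $d=3$, where the RFIM orders and the Ising chain does
not.\cite{imbrie84,bricmont87}

The failure is now attributed to the disappearance, or the instability, of the
supersymmetric fixed point below some dimension. The nonperturbative
functional renormalization group (NP-FRG) puts this dimension near $5.1$ and
associates the breakdown with a cusp in the cumulants of the renormalized
disorder.\cite{tissier12,tarjus24} Two-loop calculations give a value between
$4$ and $5$.\cite{kaviraj22}

Baczyk, Tissier, Tarjus and Sakamoto\cite{baczyk13} carried the question over
to three dimensions. They showed that the supersymmetry survives when the
interactions decay as $r^{-(3+\sigma)}$ and the field correlations as
$r^{-(1+\sigma)}$, the reduced system being the Ising chain with interactions
$r^{-(1+\sigma)}$. From a numerical solution of truncated NP-FRG equations,
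they concluded that dimensional reduction breaks down for $\sigma$ between
$\sigma_{DR}=0.72\pm0.03$ and $1$. The loss of the fixed point was studied
further within the same scheme.\cite{baczyk14} Recently, Dey and
Dhar\cite{dey26} recovered dimensional reduction at two loops near the upper
critical dimension and found that the fixed point becomes unstable away from
it.

These results all rest on a truncation or on an extrapolation. The argument
that settles the short-range case is not available: for $1/2<\sigma<1$ the
chain does order, and the two systems are expected to share the exponents
$\eta$ and $\delta$ whether dimensional reduction holds or not. The rigorous
work on long-range RFIM's that we know of concerns the existence of order in
uncorrelated fields.\cite{affonso23,ding24}

Our aim is to establish the breakdown by an exact argument in the disordered
model, and to identify an observable in which it occurs. We work on the
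critical isotherm, in a small uniform field $j$. Let $\ell_j$ be the length on
which the averaged random field is as large as $j$. We prove that the exponent
$\delta$ of the isotherm, when it is large, limits the range of the
disconnected correlations to a constant times $\ell_j/\sqrt{\ln\delta}$. As
$\sigma\to1$ the exponent $\delta$ of the chain diverges, whereas its
correlation length, translated by dimensional reduction, tends to
$\ell_j/(2\pi)$. The two statements are incompatible in an interval
$\sigma_0<\sigma<1$. The only ingredient that is not a theorem is the leading
order of the established expansion in $1-\sigma$ for the \textit{pure}
chain.\cite{kosterlitz76,benedetti24}

The proof adapts the method behind the influence inequalities of Kahn, Kalai
and Linial\cite{kkl88} and of Talagrand,\cite{talagrand94} in its Gaussian
form.\cite{keller12,cordero12} Gaussian expansions have been used for the RFIM
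before, in the Schwartz-Soffer inequality\cite{schwartz85} and its
extensions\cite{itoi20} and in the work of Chatterjee.\cite{chatterjee15} The
difficulty here is to keep the constants under control at a critical point,
where the order parameter vanishes and all length scales contribute.

\section{Long-range model and dimensional reduction}
\label{sec:model}

We consider spins $S_x=\pm1$ on a periodic cubic lattice with $V=N^3$ sites
and the Hamiltonian
\begin{equation}
\label{eq_ham}
\mathcal H=-\frac12\sum_{x,x'}J(x-x')S_xS_{x'}-\sum_x(h_x+j)S_x ,
\end{equation}
where $J\geq0$. The random field is Gaussian, with zero mean and covariance
$\overline{h_xh_{x'}}=\Delta(x-x')$. At small momentum the Fourier transforms
behave as
\begin{equation}
\label{eq_lowq}
\tilde J(0)-\tilde J(q)\simeq Z_{LR}|q|^{\sigma},\qquad
\tilde\Delta(q)\simeq\Delta_{LR}|q|^{-\rho},
\end{equation}
with $\rho=2-\sigma$ and $1/2<\sigma<1$. We take $\tilde\Delta$ to be bounded
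outside every neighborhood of $q=0$, and we set
$\tilde\Delta(0)=\Delta_{LR}N^{\rho}$ in the finite system. The short-distance
details are otherwise arbitrary. In particular, they may be tuned to respect
the supersymmetry as in Ref.~[\onlinecite{baczyk13}].

Let $s_x=\langle S_x\rangle$ be the local magnetization of a sample at
temperature $T$, the ground state being obtained as $T\to0$. We write
$m(j)=\overline{s_x}$ and $\chi=dm/dj$. The disconnected correlation function
and the response function are
\begin{equation}
G_j(x)=\overline{s_0s_x}-m^2,\qquad
R_j(x)=\overline{\partial s_x/\partial h_0}.
\end{equation}
The random field averaged over a region of size $\ell$ is of order
$\sqrt{\Delta_{LR}}\,\ell^{-\kappa}$, with $\kappa=(1+\sigma)/2$. It balances
$j$ on the length
\begin{equation}
\label{eq_ell}
\ell_j=\big(\sqrt{\Delta_{LR}}/j\big)^{1/\kappa}.
\end{equation}

Let us spell out what dimensional reduction predicts. For a uniform
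magnetization, the Ward-Takahashi identity of Ref.~[\onlinecite{baczyk13}] can
be written
\begin{equation}
\label{eq_ward}
\tilde G_j(q)=-4\pi T_1\,\partial_{q^2}\tilde R_j(q),\qquad
T_1=\frac{\Delta_{LR}}{2\pi\sigma Z_{LR}} .
\end{equation}
Integration over two components of $q$ shows that $G_j$, restricted to a line,
has the Fourier transform $T_1\tilde R_j$. This is the
fluctuation-dissipation relation of a chain at temperature $T_1$. Dimensional
reduction states that, in the scaling limit, $m(j)$ and $G_j$ are the
magnetization and the connected correlation function of the critical pure chain
with this temperature, the same $Z_{LR}$ and the same field $j$. For that chain
the following is known.

(i) The critical isotherm is $m\propto j^{1/\delta}$ with
$\delta=(1+\sigma)/(1-\sigma)$, as follows from $\eta=2-\sigma$ and
scaling.\cite{fisher72}

(ii) For small $\epsilon=1-\sigma$, the critical chain is a dilute gas of
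alternating kinks and antikinks.\cite{anderson71,kosterlitz76,benedetti24} With
a short-distance cutoff $l_0$, an isolated pair at distance $l$ has, at leading
order, the weight $g^2(l/l_0)^{-2K}dx\,dl/l_0^2$. The fixed point lies at
\begin{equation}
\label{eq_kosterlitz}
g^2=\epsilon/4+o(\epsilon),\qquad K=1+O(\epsilon).
\end{equation}
We use the normalization of Ref.~[\onlinecite{benedetti24}], where $K$ is
called $b^2$. The value $K=1$ is that of the Thouless jump.\cite{thouless69}

The correlation function in a field follows at first order in $g^2$. At the
fixed point $l_0$ is arbitrary, and we take it to be a small fixed fraction of
the length $\xi$ defined below. Up to relative corrections that vanish with
$\epsilon$, the spins then take the values $\pm m$ and interact through
$Z_{LR}/(\pi r^{2-\epsilon})$. Reversing an interval of length $l$ costs the
energy $(4/\pi)Z_{LR}m^2\xi^{\epsilon}\ln(l/l_0)+2jml$, plus a constant. The
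field thus multiplies the weight of a pair by $e^{-l/\xi}$, and
\begin{equation}
\xi=\frac{T_1}{2jm},\qquad K=\frac{2Z_{LR}m^2\xi^{\epsilon}}{\pi T_1}.
\end{equation}
Setting $K=1$ and using the value of $T_1$ in Eq.~(\ref{eq_ward}), one finds
that $m$ and $Z_{LR}$ drop out:
$\xi^{2-\epsilon}=\Delta_{LR}/(2\pi j)^2$, or
\begin{equation}
\label{eq_xiDR}
\xi=\frac{\ell_j}{2\pi}\,[1+o(1)] .
\end{equation}
Two points at distance $r$ are correlated when one reversed interval covers
both. Hence
$G_j(r)\simeq4m^2g^2\int_r^\infty dl\,(l-r)\,l^{-2}e^{-l/\xi}$. As a check on
the normalization, the same gas gives $d\ln m/d\ln j\simeq2g^2=\epsilon/2$, in
agreement with (i).

Dimensional reduction therefore includes two statements about the
$3$-dimensional model at criticality as $j\to0$. The first is the isotherm (i).
The second is that $G_j(x)/m^2$ converges, after averaging over blocks, to the
scaling function $\mathcal G(|x|/\ell_j)$ of the chain. This function is
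nonnegative because the chain is ferromagnetic, and for $z$ in a compact subset
of $(0,\infty)$,
\begin{equation}
\label{eq_GDR}
\mathcal G(z)=\epsilon\int_1^\infty dw\,\frac{w-1}{w^2}\,e^{-2\pi zw}
+o(\epsilon).
\end{equation}
No adjustable scale is left in this prediction.

\section{Exact inequality for the long-range model}
\label{sec:inequality}

In this section $N$ is finite, $T>0$, and the system need not be critical. We
write $\int_q=V^{-1}\sum_q$, $|q|_\infty=\max_\mu|q_\mu|$ and
$\|U\|^2=\overline{U^2}$.

To define block variables we use the kernel $f_Q$ with Fourier transform
$\tilde f_Q(q)=\prod_{\mu=1}^3(1-|q_\mu|/Q)_+$, where $(\cdot)_+$ is the
positive part. For $Q\leq\pi$ it is a product of Fej\'er kernels, so that
$f_Q\geq0$ and $\sum_xf_Q(x)=1$. The block magnetization
$X=\sum_xf_Q(x)s_x$ has mean $m$ and variance
\begin{equation}
\label{eq_v}
v(Q,j)=\int_q\tilde f_Q(q)^2\,\tilde G_j(q)\leq1 .
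\end{equation}
For $Q>\pi$ we define $v$ by this formula.

We expand $h=\sum_a\sqrt{\lambda_a}\,\zeta_ae_a$ in real orthonormal Fourier
modes $e_a$, with $\lambda_a=\tilde\Delta(q_a)$ and independent standard
Gaussian variables $\zeta_a$. Given $P\geq Q$, we call a mode slow if
$|q_a|_\infty\leq P$ and fast otherwise, and we set
\begin{equation}
\begin{aligned}
&H_P^2=\int_{|q|_\infty\leq P}\tilde\Delta,\qquad
W_P=\int_{|q|_\infty>P}\tilde\Delta\,\tilde G_j,\\
&\Delta_Q=\min_{|q|_\infty\leq Q}\tilde\Delta(q).
\end{aligned}
\end{equation}
Functions of the disorder can be expanded in orthonormal Hermite polynomials of
the $\zeta_a$'s. Let $\Pi_{pr}$ project on those of degree $p$ in the slow
variables and $r$ in the fast ones. For two integers $k,n\geq1$, we divide the
pairs $(p,r)\neq(0,0)$ into three classes,
\begin{equation}
\begin{aligned}
&{\rm I}:\ p\geq k,\qquad{\rm II}:\ p<k,\ r\geq n,\\
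&{\rm III}:\ p<k,\ r<n,
\end{aligned}
\end{equation}
with projectors $\Pi_{\rm I},\Pi_{\rm II},\Pi_{\rm III}$. The variance $v$ is
the sum of the squared norms of the three projections of $X$. To bound them we
need four ingredients.

(1) \textit{Monotonicity in the applied field.} By the
Fortuin-Kasteleyn-Ginibre inequality,\cite{fkg71}
$\partial s_x/\partial h_{x'}\geq0$ in a ferromagnet with arbitrary fields. For
$0\leq j<j'$ we thus have, in every sample,
\begin{equation}
X(-j')\leq X(j)\leq X(j').
\end{equation}
Set $m'=m(j')$ and $v'=v(Q,j')$. By spin-flip symmetry, both $X(j')$ and
$-X(-j')$ have mean $m'$ and variance $v'$. Let $Y$ be $X=X(j)$ truncated to
the interval $[-m',m']$. Then
\begin{equation}
\label{eq_clip}
\|X-Y\|^2\leq2v',\qquad\overline{m'-Y}\leq m'-m+\sqrt{v'} ,
\end{equation}
where the second bound uses $Y\geq X-(X(j')-m')_+$. In particular,
\begin{equation}
\label{eq_crude}
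v\leq\|X\|^2\leq2m'^2+4v' .
\end{equation}
The choice $j'=\infty$, with $m'=1$ and $v'=0$, is allowed. The purpose of this
step is to replace the microscopic bound $|X|\leq1$ by one that scales like the
order parameter.

(2) \textit{A bound on the sensitivity to slow modes.} We use a standard
Gaussian rotation.\cite{pisier86} Replace each slow $\zeta_a$ by
$\zeta_a\cos\theta+\zeta_a'\sin\theta$, where $\zeta'$ is an independent copy
of $\zeta$, and mark the resulting quantities by a superscript $\theta$. The
field $h^\theta$ has the same law as $h$. Its derivative $dh^\theta/d\theta$ is
independent of it and is Gaussian, with variance $H_P^2$ at each site. Since
$\partial X/\partial h_x\geq0$ and
$\sum_x\overline{\partial X/\partial h_x}=\chi$, integration over the angle
gives
\begin{equation}
\overline{|X^\theta-X|}\leq\theta\sqrt{2/\pi}\,H_P\chi .
\end{equation}
Moreover $(Y^\theta-Y)^2\leq2m'|X^\theta-X|$, and by Mehler's formula
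\begin{equation}
\|Y^\theta-Y\|^2=2\sum_{p,r}(1-\cos^p\theta)\|\Pi_{pr}Y\|^2 .
\end{equation}
For $\theta=\sqrt{2/k}$ one has $0<\cos\theta\leq e^{-1/k}$, so the right-hand
side is at least $2(1-e^{-1})\|\Pi_{\rm I}Y\|^2$. As
$\sqrt\pi\,(1-e^{-1})>1$, we obtain
\begin{equation}
\label{eq_I}
\|\Pi_{\rm I}Y\|^2\leq\frac{2m'H_P\chi}{\sqrt k}.
\end{equation}

(3) \textit{Reciprocity between slow and fast modes.} The magnetization is a
gradient. With $F=T\ln{\rm Tr}\,e^{-\mathcal H/T}$ and
$\partial_a=\partial/\partial\zeta_a$, one has
$\partial_aF=\sqrt{\lambda_a}\sum_xe_a(x)s_x$. The derivative $\partial_a$ acts
on Hermite polynomials as an annihilation operator, so that for $r\geq1$
\begin{equation}
\begin{aligned}
\sum_{a\ \rm slow}\|\Pi_{pr}\partial_aF\|^2&=(p+1)\|\Pi_{p+1,r}F\|^2,\\
\sum_{a\ \rm fast}\|\Pi_{p+1,r-1}\partial_aF\|^2&=r\,\|\Pi_{p+1,r}F\|^2 .
\end{aligned}
\end{equation}
In class II, $(p+1)/r\leq k/n$, and the pairs $(p+1,r-1)$ are all distinct and
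different from $(0,0)$. Summing over the class,
\begin{equation}
\label{eq_recip}
\sum_{a\ \rm slow}\|\Pi_{\rm II}\partial_aF\|^2\leq
\frac kn\sum_{a\ \rm fast}{\rm Var}(\partial_aF)=\frac kn\,VW_P .
\end{equation}
Lattice translations act orthogonally on the slow and on the fast variables
separately, and so they commute with $\Pi_{\rm II}$. The field
$\Pi_{\rm II}s_x$ is then stationary, with a spectral density
$\tilde G_{\rm II}\geq0$. The left-hand side of Eq.~(\ref{eq_recip}) equals
$V\int_{|q|_\infty\leq P}\tilde\Delta\,\tilde G_{\rm II}$, which is at least
$V\Delta_Q\int_q\tilde f_Q^2\tilde G_{\rm II}$. Therefore
\begin{equation}
\label{eq_II}
\|\Pi_{\rm II}X\|^2\leq\frac kn\,\frac{W_P}{\Delta_Q}.
\end{equation}
In words, the magnetization at long wavelengths cannot be governed by the
short-wavelength disorder unless the magnetization at short wavelengths
fluctuates strongly.

(4) \textit{Hypercontractivity.} Let $U$ be a function of independent standard
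Gaussian variables and $U_d$ its Hermite component of total degree $d$.
Nelson's theorem\cite{nelson73} gives
\begin{equation}
\sum_d2^{-d}\|U_d\|^2\leq\Big(\overline{|U|^{3/2}}\Big)^{4/3}.
\end{equation}
We apply it to $U=m'-Y$, which lies in $[0,2m']$, so that
$\overline{U^{3/2}}\leq\sqrt{2m'}\,\overline U$. Class III contains only degrees
$1\leq d\leq k+n-2$. With Eq.~(\ref{eq_clip}),
\begin{equation}
\label{eq_III}
\|\Pi_{\rm III}Y\|^2\leq2^{k+n-2}(2m')^{2/3}
\big(m'-m+\sqrt{v'}\big)^{4/3}.
\end{equation}

It remains to combine the four steps. By Eq.~(\ref{eq_clip}),
$\|(\Pi_{\rm I}+\Pi_{\rm III})X\|^2\leq
2\|(\Pi_{\rm I}+\Pi_{\rm III})Y\|^2+4v'$. Adding Eq.~(\ref{eq_II}) and using
Eqs.~(\ref{eq_I}) and (\ref{eq_III}), we arrive at
\begin{equation}
\label{eq_main}
\begin{aligned}
v(Q,j)\leq\;&4v'+\frac{4m'H_P\chi}{\sqrt k}+\frac kn\,\frac{W_P}{\Delta_Q}\\
&+2^{k+n}\,m'^{2/3}\big(m'-m+\sqrt{v'}\big)^{4/3}.
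\end{aligned}
\end{equation}
This holds for all $Q\leq\pi$, $P\geq Q$, $0\leq j<j'$ and $k,n\geq1$. The last
term can be dropped when $k=n=1$, since class III is then empty. Nothing has
been used about the interactions except that they are ferromagnetic and
translation invariant.

\section{Bounds on the critical isotherm}
\label{sec:isotherm}

We now turn Eq.~(\ref{eq_main}) into a bound that involves only the exponent
$\delta$. Below, $C$ and $c$ are positive numbers that may change from line to
line but do not depend on $\sigma$, $\delta$, $T$ or the couplings. The letter
$B$ denotes a constant that may depend on the model, but not on $Q$ or $j$.

We first bound $H_P$ and $W_P$. Choose $Q_0\leq\pi$ such that
$\tilde\Delta(q)$ is within a factor $2$ of $\Delta_{LR}|q|^{-\rho}$ for
$0<|q|_\infty\leq Q_0$. For $Q\leq P\leq Q_0$ and large $N$, one has
$H_P\leq Cj(P\ell_j)^\kappa$ and $\Delta_Q\geq c\Delta_{LR}Q^{-\rho}$. Since
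$\tilde f_{2Q}\geq1/8$ for $|q|_\infty\leq Q$, the integral of $\tilde G_j$
over this cube is at most $64\,v(2Q,j)$. Splitting $W_P$ into the shells
$2^iP<|q|_\infty\leq2^{i+1}P$ and using $\rho\geq1$, we get
\begin{equation}
\frac{W_P}{\Delta_Q}\leq C\,\frac QP\sum_{i\geq0}2^{-i}v(2^{i+2}P,j)+BQ ,
\end{equation}
where the last term accounts for $|q|_\infty>Q_0$.

To avoid any assumption on the derivative $\chi$, we average over one octave of
the field and define $\hat v(Q,j)=\int_1^2dt\,v(Q,tj)$. Fix $\Lambda>1$ and
write $m_+=m(2\Lambda j)$ and $\hat v'=\hat v(Q,\Lambda j)$. We apply
Eq.~(\ref{eq_main}) to the fields $tj$ and $\Lambda tj$ and integrate over $t$.
Using the monotonicity of $m$ and the concavity of $v\mapsto v^{2/3}$, we find
\begin{equation}
\label{eq_avg}
\begin{aligned}
\hat v(Q,j)\leq\;&4\hat v'
+C\,\frac{(P\ell_j)^\kappa}{\sqrt k}\,m_+\,[m(2j)-m(j)]\\
&+\frac kn\Big[C\,\frac QP\sum_{i\geq0}2^{-i}\hat v(2^{i+2}P,j)+BQ\Big]\\
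&+2^{k+n+1}m_+^{2/3}\big\{[m_+-m(j)]^{4/3}+\hat v'^{\,2/3}\big\}.
\end{aligned}
\end{equation}
No derivative is left, so the inequality passes to the limit $T\to0$ and to the
limit $N\to\infty$. From now on all quantities are taken in the thermodynamic
limit, at any $T\geq0$. If one prefers not to assume that this limit exists,
any subsequence along which it does may be used.

Our only assumption is that the system is on a critical isotherm with exponent
$\delta$, in the sense that $m(j)>0$ for $j>0$ and
\begin{equation}
\label{eq_iso}
\lim_{j\to0^+}\frac{m(\Lambda j)}{m(j)}=\Lambda^{1/\delta}
\quad\text{for all }\Lambda>0 .
\end{equation}
Logarithmic corrections to the power law are permitted. We introduce the
dimensionless variance
\begin{equation}
u(y)=\limsup_{j\to0^+}\frac{\hat v(y/\ell_j,j)}{m(j)^2}
\end{equation}
and the number $y_0=\sqrt{\ln\delta}$. We shall prove that \textit{there are
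numbers $C$ and $\delta_0$ such that Eq.~(\ref{eq_iso}) with
$\delta\geq\delta_0$ implies}
\begin{equation}
\label{eq_bound}
u(y)\leq\frac C\delta\Big(\frac y{y_0}\Big)^{1/2}
\quad\textit{for all }y\geq1 .
\end{equation}
The proof has three steps: a rough bound that removes the microscopic
constants, an estimate for $y\leq y_0$, and an estimate for $y\geq y_0$.

\textit{A rough bound.} Let $\Theta(j)=\sup_{Q>0}\hat v(Q,j)/\sqrt Q$. In
Eq.~(\ref{eq_avg}) take $k=n=1$, so that the last line is absent, and $P=AQ$.
The sum over $i$ then contributes at most $CA^{-1/2}\Theta(j)\sqrt Q$. We fix
the number $A\geq1$ so that $CA^{-1/2}\leq1/2$. For $Q\leq Q_0/A$ we use
Eq.~(\ref{eq_avg}) if $Q\ell_j\leq1$, noting that $\kappa\geq1/2$, and the
average of Eq.~(\ref{eq_crude}) if $Q\ell_j>1$. For $Q>Q_0/A$ we use
$\hat v\leq1$. Altogether,
\begin{equation}
\label{eq_Theta}
\Theta(j)\leq4\Theta(\Lambda j)+Cm_+^2\ell_j^{1/2}+B+\tfrac12\Theta(j).
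\end{equation}

We must check that $\Theta$ is finite. If the supremum is restricted to
$Q\geq Q_1>0$ it is certainly finite, and Eq.~(\ref{eq_Theta}) still holds
because the bound on $\hat v(Q,j)$ involves no momentum smaller than $Q$. For
$\Lambda=\infty$ the first term is absent and $m_+=1$. This gives
$\Theta(j)\leq C\ell_j^{1/2}+B$ uniformly in $Q_1$, as required.

Now take $\Lambda=2^{20}$ and $\delta\geq8$. By Eq.~(\ref{eq_iso}), the
quantity $m(j)^2\ell_j^{1/2}$ diverges as $j\to0$, and the ratio of its values
at $\Lambda j$ and at $j$ tends to
$\Lambda^{2/\delta-1/(2\kappa)}\leq\Lambda^{-1/4}=1/32$. The function
$\Psi(j)=\Theta(j)/[m(j)^2\ell_j^{1/2}]$ therefore satisfies
$\Psi(j)\leq\frac12\Psi(\Lambda j)+C$ for all $j$ below some $j_0$. It is
bounded on $[j_0,\Lambda j_0]$, so iteration gives
$\limsup_{j\to0}\Psi\leq2C$. Thus, for all small enough $j$,
\begin{equation}
\label{eq_rough}
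\hat v(Q,j)\leq C\,m(j)^2(Q\ell_j)^{1/2}\quad\text{for all }Q>0 .
\end{equation}
In particular,
\begin{equation}
M=\sup_{y\geq1}\;\delta\,u(y)\,(y_0/y)^{1/2}
\end{equation}
is finite. Our task is to bound $M$ independently of $\delta$.

In the rest of the proof $Q=y/\ell_j$ with $y\geq1$ fixed, and
$\Lambda=y^2\delta^8$. Equations (\ref{eq_iso}) and (\ref{eq_rough}) give, as
$j\to0$,
\begin{equation}
\label{eq_aux}
\begin{aligned}
&\limsup\frac{\hat v'}{m(j)^2}\leq Cy^{1/2}\Lambda^{-1/4}=\frac C{\delta^2},\\
&\lim\frac{m_+}{m(j)}=(2y^2\delta^8)^{1/\delta}\leq Cy^{2/\delta}.
\end{aligned}
\end{equation}

\textit{The range $1\leq y\leq y_0$.} In Eq.~(\ref{eq_avg}) take $P=Q$,
$n=\lfloor\frac1{12}\log_2\delta\rfloor$ and $k=\lfloor\vartheta n\rfloor$,
where $\vartheta\leq1$ is a small number fixed below. For large $\delta$ we
have $k\geq cy_0^2$, $k\geq1$ and $2^{k+n}\leq\delta^{1/6}$. We divide by
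$m(j)^2$, let $j\to0$, and examine the terms in order.

The first term is at most $C/\delta^2$. The second is at most
$Cy/(\delta y_0)$, because $2^{1/\delta}-1\leq1/\delta$ and $\kappa\leq1$. In
the third, $BQ/m(j)^2$ tends to zero, and Eq.~(\ref{eq_rough}) allows the upper
limit to be taken inside the sum. This term is thus at most
\begin{equation}
C_1\vartheta\sum_{i\geq0}2^{-i}u(2^{i+2}y)\leq
7C_1\vartheta\,\frac M\delta\Big(\frac y{y_0}\Big)^{1/2},
\end{equation}
with a number $C_1$ that does not depend on $\vartheta$. We fix $\vartheta$ so
that $7C_1\vartheta\leq1/2$. In the fourth term,
$\lim m_+/m(j)-1\leq C\ln\delta/\delta$ by Eq.~(\ref{eq_aux}). This term is
therefore at most
$C\delta^{1/6}(\ln\delta/\delta)^{4/3}\leq C/(\delta y_0)$. Since
$y/y_0\leq(y/y_0)^{1/2}$ in the present range,
\begin{equation}
\label{eq_close}
u(y)\leq\frac{C+M/2}\delta\Big(\frac y{y_0}\Big)^{1/2}.
\end{equation}

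\textit{The range $y\geq y_0$.} Here monotonicity suffices. Going back to the
finite system, let $X_1=X(32j)\geq X$, and let $Y_1$ be its truncation to
$[-m',m']$, with $j'=\Lambda j$. Then $0\leq Y_1-Y\leq\min(2m',X_1-X)$, so that
\begin{equation}
\|Y_1-Y\|^2\leq2m'[m(32j)-m(j)] .
\end{equation}
By Eq.~(\ref{eq_clip}), $\|X_1-X\|\leq\|Y_1-Y\|+2\sqrt{2v'}$. Inserting this in
${\rm Var}X\leq2{\rm Var}X_1+2\|X_1-X\|^2$ gives
\begin{equation}
v(Q,j)\leq2v(Q,32j)+8m'[m(32j)-m(j)]+32v' .
\end{equation}
After averaging over $t$ and taking the limits with the help of
Eq.~(\ref{eq_aux}),
\begin{equation}
u(y)\leq2\cdot32^{2/\delta}\,u(32^{-1/\kappa}y)+Cy^{2/\delta}/\delta .
\end{equation}
For large $\delta$ we have $32^{-1/\kappa}y\geq1$ and
$2\cdot32^{2/\delta-1/2}\leq1/2$, so the first term is at most
$(M/2\delta)(y/y_0)^{1/2}$. Also $y^{2/\delta}\leq C(y/y_0)^{1/2}$, because
$y_0^{2/\delta}$ is bounded. Equation (\ref{eq_close}) therefore holds in this
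range too. It follows that $M\leq C+M/2$, which proves Eq.~(\ref{eq_bound}).

\medskip
The number $y_0$ also appears in a bound in the opposite direction, on the
response. Let $\omega_Q=(f_Q*f_Q)/(f_Q*f_Q)(0)$, which lies between $0$ and $1$
and has range $1/Q$. Then $\chi_Q=\sum_x\omega_Q(x)R_j(x)$ is the part of the
susceptibility that comes from distances up to about $1/Q$. \textit{If
Eq.~(\ref{eq_iso}) holds with $\delta=(1+\sigma)/(1-\sigma)\geq\delta_0$, then
for $Q=Ay_0/\ell_j$ and $2\leq A\leq\delta$,}
\begin{equation}
\label{eq_response}
\limsup_{j\to0^+}\frac{\hat\chi_Q}{\hat\chi}\leq C\,\frac{\ln A}{A^{\kappa}} ,
\end{equation}
where the hats denote the average over $t$.

To prove this, let $\phi$ be the linear combination of the modes
$|q|_\infty\leq Q$ of $h$ such that $\overline{\phi h_x}=f_Q(x)$. Its variance
is at most $(f_Q*f_Q)(0)/\Delta_Q$, and $(f_Q*f_Q)(0)\geq cQ^3$. Gaussian
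integration by parts gives $\overline{X\phi}=(f_Q*f_Q)(0)\chi_Q$. Hence
$\chi_Q=b\,\overline{X\zeta}$, where $\zeta=\phi/\|\phi\|$ is a standard
Gaussian variable and $b\leq C/(jy^\kappa)$ with $y=Ay_0$. Set
$U=X(Aj)-X(j)\geq0$. As in the level-one inequality of
Ref.~[\onlinecite{talagrand96}], we treat the events $|\zeta|\leq3y_0$ and
$|\zeta|>3y_0$ separately, using the Cauchy-Schwarz inequality for the latter.
Since $\chi_Q\leq\chi$, this yields
\begin{equation}
\chi_Q(j)\leq\chi(Aj)+b\,\big(3y_0\overline U+C\delta^{-2}\|U\|\big).
\end{equation}
We average over $t$ and let $j\to0$. The first term becomes
$A^{1/\delta-1}\hat\chi$. The averages of $\overline U$ and $\|U\|$ are at most
$Cm\ln A/\delta$ and $Cm$, by Eqs.~(\ref{eq_iso}), (\ref{eq_crude}) and
(\ref{eq_aux}). Finally $\hat\chi\geq cm/(\delta j)$, and
$y_0^{1-\kappa}=y_0^{1/(1+\delta)}$ is bounded. This gives
Eq.~(\ref{eq_response}).

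\section{Results in the three-dimensional case and discussion}
\label{sec:results}

We can now compare Eq.~(\ref{eq_bound}) with the predictions of
section~\ref{sec:model}. Suppose that dimensional reduction holds at a critical
point of the model, for a given $\sigma$ close to $1$. Then Eq.~(\ref{eq_iso})
is satisfied with $\delta=(1+\sigma)/(1-\sigma)$, which is large, and
Eq.~(\ref{eq_bound}) applies.

On the other hand, $v(Q,tj)/m(tj)^2$ converges to the average of
$\mathcal G(|x-x'|/\ell_{tj})$ over two points drawn independently from $f_Q$.
For $Q=y/\ell_j$, the distance $|x-x'|$ lies between $1/(8Q)$ and $1/(4Q)$ with
a probability that tends to a positive number. Since $\mathcal G\geq0$ and
$1\leq\ell_j/\ell_{tj}\leq4$,
\begin{equation}
\label{eq_lower}
u(y)\geq c\min_{1/8\leq yz\leq1}\mathcal G(z).
\end{equation}
For $y=1$ and small $\epsilon$, Eq.~(\ref{eq_GDR}) shows that the right-hand
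side is at least $c\epsilon\geq c/\delta$. We would thus have
\begin{equation}
c\leq\delta\,u(1)\leq\frac C{(\ln\delta)^{1/4}},
\end{equation}
which is impossible when $\delta$ is large enough.

We conclude that \textit{there is a $\sigma_0<1$ such that dimensional
reduction fails for every $\sigma_0<\sigma<1$}. Either the critical isotherm is
not that of the chain, or the disconnected correlation function is not. The
value of $\sigma_0$ does not depend on the microscopic couplings, so no tuning
of these can restore the property. The conclusion covers $T=0$ as well as the
critical line at $T>0$. It is also insensitive to the constant in
Eq.~(\ref{eq_xiDR}): by Eq.~(\ref{eq_lower}), the contradiction persists as
long as $\xi/\ell_j$ is much larger than $1/\sqrt{\ln\delta}$.

The bounds also describe what replaces Eq.~(\ref{eq_xiDR}) if the isotherm
keeps its long-range exponent, as is expected.\cite{bray86,baczyk13} They
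single out the length
\begin{equation}
\xi_*=\ell_j\Big/\sqrt{\ln\frac{1+\sigma}{1-\sigma}} .
\end{equation}
If $G_j/m^2$ has an isotropic, nonnegative and decreasing scaling limit,
Eqs.~(\ref{eq_bound}) and (\ref{eq_lower}) give, in that limit,
\begin{equation}
G_j(r)\leq C\,\frac{m^2}\delta\Big(\frac{\xi_*}r\Big)^{1/2}
\quad\text{for }r\leq\ell_j .
\end{equation}
The disconnected correlations thus fall below the amplitude $m^2/\delta$ at a
distance of order $\xi_*$ at most. By Eq.~(\ref{eq_response}), distances much
shorter than $\xi_*$ carry only a small part of the susceptibility. The ratio
of the length predicted by dimensional reduction to $\xi_*$ diverges as
$\sigma\to1$. The $3$-dimensional model therefore does not approach the
Kosterlitz fixed point of the chain in this limit.

A heuristic picture explains the origin of the logarithm. When $\delta$ is
large, reversed droplets occupy a fraction of order $1/\delta$ of the volume on
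each scale. In the chain, the field suppresses a droplet of size $l$ by a
Boltzmann factor that does not depend on how rare the droplet is. In the RFIM,
a droplet appears when a Gaussian variable exceeds $\tau$ standard deviations,
with $e^{-\tau^2/2}\sim1/\delta$. The applied field raises this threshold by an
amount of order $l/\ell_j$. It thereby reduces the probability by a factor
$\exp(-{\rm const}\,\tau l/\ell_j)$, whose range is $\xi_*$. The idea that rare
droplets escape dimensional reduction goes back to Parisi and
Dotsenko,\cite{dotsenko92} who considered the ordered phase of the short-range
model. Here the droplets are part of the critical scaling limit.

The result has three limitations. First, Eqs.~(\ref{eq_main}),
(\ref{eq_bound}) and (\ref{eq_response}) are proved, the last two under the
assumption in Eq.~(\ref{eq_iso}), but Eq.~(\ref{eq_GDR}) is the leading term of
an asymptotic expansion for the pure chain and has not been proved here.
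Second, we have not computed $\sigma_0$, and our constants would put it
extremely close to $1$. We thus confirm the existence of the broken regime
predicted in Ref.~[\onlinecite{baczyk13}], but we neither sharpen the estimate
$\sigma_{DR}\approx0.72$ nor show that dimensional reduction holds below it.
Third, the violation is found in a universal scaling function. We have not
shown that the exponent $\nu$ differs from that of the chain.

Finally, the quantities involved are accessible to computer studies. They are
the mean and the variance of block magnetizations in a uniform field, which can
be obtained from exact ground states without measuring any response function.
Since $\ell_j$ is fixed by the known amplitude $\Delta_{LR}$, the function
$G_j/m^2$ of $r/\ell_j$ can be compared with that of the pure chain without any
fitting parameter once the critical point has been located. Doing so for a
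range of $\sigma$ would show how far below $1$ the violation remains visible.

\begin{thebibliography}{99}

\bibitem{imry75} Y. Imry and S.-K. Ma, Phys. Rev. Lett. {\bf 35}, 1399 (1975).

\bibitem{aharony76} A. Aharony, Y. Imry, and S.-K. Ma, Phys. Rev. Lett.
{\bf 37}, 1364 (1976).

\bibitem{parisi79} G. Parisi and N. Sourlas, Phys. Rev. Lett. {\bf 43}, 744
(1979).

\bibitem{imbrie84} J. Z. Imbrie, Phys. Rev. Lett. {\bf 53}, 1747 (1984).

\bibitem{bricmont87} J. Bricmont and A. Kupiainen, Phys. Rev. Lett. {\bf 59},
1829 (1987).

\bibitem{tissier12} M. Tissier and G. Tarjus, Phys. Rev. B {\bf 85}, 104202 and
104203 (2012).

\bibitem{tarjus24} G. Tarjus, M. Tissier, and I. Balog, arXiv:2411.11147.

\bibitem{kaviraj22} A. Kaviraj, S. Rychkov, and E. Trevisani, Phys. Rev. Lett.
{\bf 129}, 045701 (2022).

\bibitem{baczyk13} M. Baczyk, M. Tissier, G. Tarjus, and Y. Sakamoto, Phys.
Rev. B {\bf 88}, 014204 (2013); arXiv:1303.2053.

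\bibitem{baczyk14} M. Baczyk, G. Tarjus, M. Tissier, and I. Balog, J. Stat.
Mech. (2014) P06010; arXiv:1312.6375.

\bibitem{dey26} P. Dey and D. Dhar, arXiv:2612.15684.

\bibitem{affonso23} L. Affonso, R. Bissacot, and J. Maia, arXiv:2307.14150.

\bibitem{ding24} J. Ding, F. Huang, and J. Maia, arXiv:2412.19281.

\bibitem{kosterlitz76} J. M. Kosterlitz, Phys. Rev. Lett. {\bf 37}, 1577
(1976).

\bibitem{benedetti24} D. Benedetti, E. Lauria, D. Maz\'a\v{c}, and P. van
Vliet, arXiv:2412.12243.

\bibitem{kkl88} J. Kahn, G. Kalai, and N. Linial, in \textit{Proceedings of the
29th Annual Symposium on Foundations of Computer Science} (IEEE, 1988), p.~68.

\bibitem{talagrand94} M. Talagrand, Ann. Probab. {\bf 22}, 1576 (1994).

\bibitem{keller12} N. Keller, E. Mossel, and A. Sen, Ann. Probab. {\bf 40},
1135 (2012); arXiv:1206.1210 (part II).

\bibitem{cordero12} D. Cordero-Erausquin and M. Ledoux, in \textit{Geometric
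Aspects of Functional Analysis}, Lecture Notes in Mathematics Vol.~2050
(Springer, 2012), p.~169.

\bibitem{schwartz85} M. Schwartz and A. Soffer, Phys. Rev. Lett. {\bf 55}, 2499
(1985).

\bibitem{itoi20} C. Itoi and Y. Sakamoto, arXiv:2003.03902.

\bibitem{chatterjee15} S. Chatterjee, arXiv:1404.7178; arXiv:1709.04151.

\bibitem{fisher72} M. E. Fisher, S.-K. Ma, and B. G. Nickel, Phys. Rev. Lett.
{\bf 29}, 917 (1972).

\bibitem{anderson71} P. W. Anderson and G. Yuval, J. Phys. C {\bf 4}, 607
(1971).

\bibitem{thouless69} D. J. Thouless, Phys. Rev. {\bf 187}, 732 (1969).

\bibitem{fkg71} C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Commun. Math.
Phys. {\bf 22}, 89 (1971).

\bibitem{pisier86} G. Pisier, in \textit{Probability and Analysis}, Lecture
Notes in Mathematics Vol.~1206 (Springer, 1986), p.~167.

\bibitem{nelson73} E. Nelson, J. Funct. Anal. {\bf 12}, 211 (1973).

\bibitem{talagrand96} M. Talagrand, Combinatorica {\bf 16}, 243 (1996).

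\bibitem{bray86} A. J. Bray, J. Phys. C {\bf 19}, 6225 (1986).

\bibitem{dotsenko92} G. Parisi and V. Dotsenko, J. Phys. A {\bf 25}, 3143
(1992).

\end{thebibliography}

\end{document}
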